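\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Almost discretely Lindel\"of $T_2$ spaces]
{Almost discretely Lindel\"of $T_2$ spaces with Urysohn components have
cardinality at most $2^{\chi}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is \emph{almost discretely Lindel\"of} if each of its discrete subsets
lies in a Lindel\"of subspace. The inequality $|X|\le 2^{\chi(X)}$ for such spaces
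is due to Juh\'asz, Soukup and Szentmikl\'ossy in the $T_3$ case and to Bella and
Spadaro in the Urysohn case. We prove the following in ZFC, where
$\theta=2^{t(X)\cdot\psi_c(X)}$.
\begin{enumerate}
\item Every almost discretely Lindel\"of $T_2$ space $X$ has a partition into at most
$\theta$ closed sets, none of which splits further into at most $\theta$ closed sets.
Hence $X$ has at most $\theta$ components, and $|X|\le 2^{\chi(X)}$ whenever
these components are Urysohn.
\item If $X$ is functionally Hausdorff and each discrete subset of uncountable
regular size has a complete accumulation point, then $|X|\le\theta$.
\end{enumerate}
Under a covering assumption on $\theta$ we obtain $|X|\le\theta$ for all almost
discretely Lindel\"of Urysohn spaces. We also show that ZFC does not decide whether
almost discretely Lindel\"of $T_2$ spaces of countable tightness and
pseudocharacter have size at most continuum.
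\end{abstract}

\maketitle

The purpose of this note is to strengthen the main theorem of \cite{JSS}, as well
as its extension to Urysohn spaces in \cite{BS}. Both papers address a problem from
\cite{JTW}: does every first countable almost discretely Lindel\"of $T_2$ space have
size at most $\cont$? We do not settle this problem in full. We answer it in ZFC for
all spaces with Urysohn components, in particular for all hereditarily disconnected
spaces, and we show how far the character can be replaced by smaller cardinal functions.

Every space below is $T_1$, and our notation for cardinal functions is that of
\cite{J}. A space is \emph{Urysohn} if distinct points have disjoint closed
neighborhoods, and \emph{functionally Hausdorff} if continuous real functions
separate its points. Throughout, $\kappa$ is an infinite cardinal and
$\theta=2^\kappa$.

\begin{definition}
A space $X$ is \emph{$\kappa$-tame} if $t(X)\le\kappa$, $\psi(X)\le\theta$, and
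$|\cl A|\le\theta$ for all $A\in[X]^{\le\kappa}$.
\end{definition}

A $T_2$ space with $t(X)\cdot\psi_c(X)\le\kappa$ is $\kappa$-tame. Indeed, each point of
$\cl A$ is the only element of an intersection $\bigcap_{i<\kappa}\cl{A_i}$ with
$A_i\subset A$. In particular, this applies if $\chi(X)\le\kappa$. Sequential $T_2$ spaces
with $\psi(X)\le\cont$ are $\omega$-tame, see \cite[Proposition 6]{JSS}.

We call an elementary submodel $M$ of a large enough $H(\vartheta)$ \emph{suitable}
if it contains the space under discussion, $|M|=\theta$, $\theta+1\subset M$, and
$M^\kappa\subset M$. Every element of $M$ of size at most $\theta$ is then a subset of $M$.

\begin{proposition}\label{pr:basic}
Let $X$ be $\kappa$-tame and $M$ be suitable. Then $|\cl A|\le\theta$ for all
$A\in[X]^{\le\theta}$, the set $X\cap M$ is closed, and for $x\in X\cap M$ and $p\ne x$
there is an open $U\in M$ with $x\in U$ and $p\notin U$.
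\end{proposition}

\begin{proof}
We have $\cl A=\bigcup\{\cl C: C\in[A]^{\le\kappa}\}$ and $\theta^\kappa=\theta$. If
$C\in[X\cap M]^{\le\kappa}$ then $\cl C\in M$, so $\cl C\subset M$. Finally, $M$
includes a family witnessing $\psi(x,X)\le\theta$.
\end{proof}

Our ZFC results rest on the next theorem. Its point is that we need not have the initial
segments of a chain in $M$, provided that each term can be recovered from any of its
points in $M$. The use of a left separated set to produce a discrete one is borrowed
from \cite{BS}.

\begin{theorem}\label{tm:chain}
Let $X$ be a $\kappa$-tame space in which every discrete set of regular size $\varrho$
with $\kappa<\varrho\le\theta$ has a complete accumulation point. Let $M$ be suitable,
$Y\in M$ a left separated subspace of $X$, and $p\in Y$. Suppose that
$\langle B_\xi:\xi\le\eta\rangle$ is a decreasing sequence of closed sets containing $p$,
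continuous at limits, with $B_0\in M$ and such that for all $\xi<\eta$
\[
B_\xi\cap M\ne\emptyset\quad\text{implies}\quad B_\xi,\,B_{\xi+1}\in M.
\]
Then $B_\eta\cap M\ne\emptyset$.
\end{theorem}

\begin{proof}
Otherwise let $\delta$ be least with $B_\delta\cap M=\emptyset$. Then $B_\xi\in M$ for
$\xi<\delta$, while $B_\delta\notin M$ because nonempty elements of $M$ meet $M$. So
$\delta$ is a limit ordinal and, as $M^\kappa\subset M$, its cofinality $\varrho$
exceeds $\kappa$.

For $\xi<\delta$ the set $B_\xi\cap Y\in M$ contains $p$, hence it meets $M$. Moreover
each point of $M$ leaves the chain before stage $\delta$. We can therefore choose
recursively an increasing sequence $\langle\xi_i:i<\varrho\rangle$ cofinal in $\delta$
and points
\[
x_i\in Y\cap M\cap B_{\xi_i}\setminus B_{\xi_{i+1}}.
\]
These points are distinct, so $\varrho\le\theta$. By
$\varrho\to(\varrho,\omega)^2$ there is $I\in[\varrho]^\varrho$ on which the order of the
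indices agrees with the left separating well-order of $Y$. The set
$D=\{x_i:i\in I\}$ is then left separated and right separated by the same order, so it is
discrete. A complete accumulation point of $D$ lies in the closed set $X\cap M$ and in
every $B_{\xi_i}$, hence in $B_\delta\cap M$. This is a contradiction.
\end{proof}

The following lemma collects what we need from the methods of \cite{JSS} and \cite{BS}.
We include the proof because our assumptions are somewhat weaker.

\begin{lemma}\label{lm:adl}
Let $X$ be $\kappa$-tame and almost discretely Lindel\"of. Then
\begin{enumerate}[(i)]
\item every discrete set of uncountable regular size has a complete accumulation point;
\item $hL(X)\le\theta$;
\item if $M$ is suitable then $\cl W\cap M\ne\emptyset$ for every nonempty open set $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a Lindel\"of space every set of such a size has one.

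(ii) Let $L\subset X$ be Lindel\"of and take a suitable $M$ with $L\in M$. If
$p\in L\setminus M$ then, by Proposition \ref{pr:basic}, $L\cap M$ is covered by countably
many open sets from $M$ that omit $p$. Their union is in $M$, so it covers $L$ by
elementarity, which is absurd. Thus $|L|\le\theta$. It follows that discrete sets, and
hence also their closures, have size at most $\theta$. A right separated set has a dense
discrete subset, so $hL(X)=h(X)\le\theta$.

(iii) Suppose that $p\in W$ and $\cl W\cap M=\emptyset$. If $C\in[X\cap M]^{\le\kappa}$,
then $W$ is one of the open sets whose closures miss $\cl C$. By (ii), some $\theta$ of
these sets have the same union as all of them, and they may be taken from $M$.
So there is an open $V\in M$ with $p\in V$ and $\cl V\cap\cl C=\emptyset$.
For $\alpha<\kappa^+$ choose such a set $V_\alpha$ for $C=\{x_\beta:\beta<\alpha\}$, and then
pick $x_\alpha\in M\cap\bigcap_{\beta\le\alpha}V_\beta$. The result is a free, hence
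discrete, sequence of length $\kappa^+$. Its complete accumulation point is in the closure
of every final segment and, by $t(X)\le\kappa$, of some proper initial segment. This
contradicts freeness.
\end{proof}

Call a nonempty space \emph{$\theta$-indecomposable} if it has no partition into at least
two and at most $\theta$ nonempty closed sets. Such a space is connected, every continuous
real function on it is constant, and it is either a singleton or of size greater than
$\theta$.

\begin{theorem}\label{tm:part}
Every $\kappa$-tame almost discretely Lindel\"of space $X$ has a partition into at most
$\theta$ closed $\theta$-indecomposable subspaces.
\end{theorem}

\begin{proof}
For each nonempty closed $B\subset X$ fix a partition $P(B)$ of $B$ into at most $\theta$
nonempty closed sets, with $P(B)=\{B\}$ only if $B$ is $\theta$-indecomposable. For
$x\in X$ put $B_0(x)=X$, let $B_{\xi+1}(x)$ be the member of $P(B_\xi(x))$ containing $x$,
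and take intersections at limits. As $hL(X)\le\theta$, there is a least
$\eta(x)<\theta^+$ such that $B(x)=B_{\eta(x)}(x)$ is $\theta$-indecomposable. By induction,
\begin{equation}\label{eq:same}
y\in B_\xi(x)\quad\text{implies}\quad B_\zeta(y)=B_\zeta(x)\text{ for all }\zeta\le\xi.
\end{equation}
So the sets $B(x)$ form a partition of $X$. Assume that it has more than $\theta$ members.

By Proposition \ref{pr:basic} we can pick points $y_\alpha$ for $\alpha<\theta^+$ so that
$B(y_\alpha)$ misses $\cl{\{y_\beta:\beta<\alpha\}}$. The set $Y$ of these points is left
separated, and the sets $B(y_\alpha)$ are pairwise disjoint. Take a suitable $M$ with
$P,Y\in M$, and choose $p\in Y$ with $B(p)\cap M=\emptyset$.

We check that Theorem \ref{tm:chain} applies to $\langle B_\xi(p):\xi\le\eta(p)\rangle$.
Let $\xi<\eta(p)$ and $y\in B_\xi(p)\cap M$. By \eqref{eq:same} we have $\xi<\eta(y)$.
Since $\eta(y)\in M$ and $\eta(y)<\theta^+$, this gives $\xi\in M$. Therefore
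$B_\xi(p)=B_\xi(y)\in M$, and so $B_{\xi+1}(p)\in P(B_\xi(p))\subset M$. Theorem
\ref{tm:chain} now yields $B(p)\cap M\ne\emptyset$, contrary to the choice of $p$.
\end{proof}

Here is our main result.

\begin{theorem}\label{tm:main}
Let $X$ be an almost discretely Lindel\"of $T_2$ space.
\begin{enumerate}[(i)]
\item $X$ has at most $2^{t(X)\cdot\psi_c(X)}$ components.
\item If each component of $X$ is $T_3$ or functionally Hausdorff, then
$|X|\le2^{t(X)\cdot\psi_c(X)}$.
\item If each component of $X$ is Urysohn, then $|X|\le2^{\chi(X)}$. In fact, if
$|X|>2^{\chi(X)}$ then there are a closed $2^{\chi(X)}$-indecomposable $Z\subset X$ and
a set $S\subset Z$ of size greater than $2^{\chi(X)}$ such that any finitely many closed
neighborhoods in $Z$ of points of $S$ have a common point.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{tm:part} with $\kappa=t(X)\cdot\psi_c(X)$. Each piece $Z$ of the
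partition lies in one component, which proves (i). Being closed, $Z$ is $\kappa$-tame and
almost discretely Lindel\"of. If $Z$ is functionally Hausdorff then it is a singleton. If
$Z$ is $T_3$ and $M$ is suitable for $Z$, then the closed set $Z\cap M$ is dense in $Z$
by Lemma \ref{lm:adl}(iii), so $|Z|\le\theta$. This proves (ii).

For (iii) use $\kappa=\chi(X)$ instead. If $|X|>\theta$ then some piece $Z$ has size
greater than $\theta$. We work in $Z$ and fix a suitable $M$. For $p\in Z$ let
$\{W_i(p):i<\kappa\}$ be a local base. By Lemma \ref{lm:adl}(iii) there is
$h_p:[\kappa]^{<\omega}\to Z\cap M$ with
$h_p(a)\in\cl{\bigcap_{i\in a}W_i(p)}$ for all nonempty $a$. There are only $\theta$ such
functions, so $h_p$ is the same function $h$ for all $p$ in a set $S$ of size greater than
$\theta$. If $p_1,\dots,p_n\in S$ and $i_1,\dots,i_n<\kappa$, then $h(\{i_1,\dots,i_n\})$
belongs to each $\cl{W_{i_j}(p_j)}$. In particular $Z$ is not Urysohn, and neither is the
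component that includes it.
\end{proof}

Part (iii) contains the main theorem of \cite{JSS} and the ZFC theorem of \cite{BS}.
Fernandes and Messias \cite{FM} recently proved $|X|\le2^{\chi(X)}$ for $T_2$ spaces
in which all strongly discrete sets have Lindel\"of closures. Their result does not cover
our setting, where the Lindel\"of subspaces need not be closed.

For functionally Hausdorff spaces, a second application of Theorem \ref{tm:chain}
dispenses with Lindel\"of subspaces altogether.

\begin{theorem}\label{tm:fh}
Let $X$ be a $\kappa$-tame functionally Hausdorff space in which every discrete set of
regular size $\varrho$ with $\kappa<\varrho\le\theta$ has a complete accumulation point.
Then $|X|\le\theta$.
\end{theorem}

\begin{proof}
If $|X|>\theta$ then, by Proposition \ref{pr:basic}, there is a left separated
$Y\subset X$ of size $\theta^+$. Take an increasing chain
$\langle M_\alpha:\alpha<\kappa^+\rangle$ of suitable models with $Y\in M_0$ and
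$M_\alpha\in M_{\alpha+1}$. Its union $M$ is suitable. Fix $p\in Y\setminus M$.

The functions in $C(X)\cap M$ separate the points of $X\cap M$. So there is at most one
$z\in X\cap M$ such that $f(z)=f(p)$ for all $f\in C(X)\cap M$. Choose a closed $H\in M$
that contains $p$ and omits this $z$, if it exists.

Let $e_\alpha\in M$ be a map of $\theta$ onto $C(X)\cap M_\alpha$. Concatenating these
maps, we get an enumeration $\langle f_\xi:\xi<\eta\rangle$ of $C(X)\cap M$, where $\eta$ is
the ordinal product $\theta\cdot\kappa^+$. All its proper initial segments are in $M$,
because $M^\kappa\subset M$ and $\theta\subset M$. For $\xi\le\eta$ put
\[
B_\xi=\{x\in H: f_\zeta(x)=f_\zeta(p)\text{ for all }\zeta<\xi\}.
\]
If $\xi<\eta$ and $y\in B_\xi\cap M$, then we may replace $p$ by $y$ in this definition,
so $B_\xi\in M$. As $f_\xi(p)\in\mathbb R\subset M$, we also have $B_{\xi+1}\in M$.
By Theorem \ref{tm:chain}, $B_\eta$ meets $M$. This contradicts the choice of $H$.
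\end{proof}

Arhangel'skii and Buzyakova proved that a linearly Lindel\"of Tychonoff space has size at
most $\cont$ if it is first countable \cite{AB1}, or just sequential with pseudocharacter
at most $\cont$ \cite{AB2}. The proof above is in the spirit of their work. Theorem
\ref{tm:fh} is a common extension of these results and of the Tychonoff case of the main
theorem of \cite{JSS}.

Assuming $2^{<\cont}=\cont$, Bella and Spadaro \cite{BS} proved $|X|\le\cont$ for almost
discretely Lindel\"of $T_2$ spaces that either are sequential with $\psi(X)\le\cont$ or
satisfy $t(X)\cdot\psi_c(X)=\omega$. They asked whether this holds in ZFC. Both kinds of
spaces are $\omega$-tame, so the answer is yes for functionally Hausdorff spaces.
For Urysohn spaces we can replace their assumption by the following one:
\begin{equation}\label{eq:cov}
\begin{gathered}
\theta\text{ is regular, and }\cf([\lambda]^\mu,\subset)=\lambda\\
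\text{whenever }\kappa\le\mu<\cf(\lambda)\text{ and }\lambda\le\theta.
\end{gathered}
\end{equation}
It is well known that \eqref{eq:cov} is true if $\theta<\kappa^{+\omega}$. For instance,
it holds for $\kappa=\omega$ if $\cont<\aleph_\omega$, whatever the value of $2^{\omega_1}$.

\begin{theorem}\label{tm:ury}
If \eqref{eq:cov} holds, then every $\kappa$-tame almost discretely Lindel\"of Urysohn
space $X$ has size at most $\theta$.
\end{theorem}

\begin{proof}
Let $M$ be the union of an increasing chain $\langle M_\alpha:\alpha<\theta\rangle$ of
suitable models with $M_\alpha\in M_{\alpha+1}$. Then $M$ is suitable. If
$\kappa\le\mu<\theta$, then each set in $[M]^{\le\mu}$ lies in some $M_\alpha$. By
\eqref{eq:cov}, $M$ includes a cofinal subfamily of $[M_\alpha]^\mu$, so the set lies in
an element of $M$ of size $\mu$.

Suppose that $p\in X\setminus M$, and let $\F=\{S\in M:p\in S\subset X\}$. This family is
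closed under intersections of $\kappa$ sets, and all its members meet $M$. Call an open
set $N\in M$ \emph{small} if there is an open $N'\in\F$ with $\cl N\cap\cl{N'}=\emptyset$.
Every $x\in X\cap M$ has a small neighborhood. Indeed, as $X$ is Urysohn and
$hL(X)\le\theta$, we can cover $X\setminus\{x\}$ by $\theta$ open sets, each with closure
disjoint from some closed neighborhood of $x$, and all these sets may be taken from $M$.
Consider the statements
\begin{enumerate}
\item[$(A_\mu)$] any $\mu$ closed members of $\F$ have a common point in $M$;
\item[$(B_\mu)$] the union of any $\mu$ small sets is disjoint from a member of $\F$.
\end{enumerate}
Here repetitions are allowed. Clearly $(B_\kappa)$ is true, and $(A_\theta)$ is false by
Proposition \ref{pr:basic}.

First, $(A_\mu)$ implies $(B_\mu)$ for $\kappa\le\mu<\theta$. Given $\mu$ small sets $N$,
take a family $\mathcal O\in M$ of at most $\mu$ open sets containing all of them and their
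witnesses $N'$. By $(A_\mu)$ there is $y\in X\cap M$ such that $y\in\cl O$ whenever
$p\in O\in\mathcal O$. Then
\[
X\setminus\bigcup\{O\in\mathcal O:y\notin\cl O\}\in\F.
\]
This set misses each of the given $N$, since $y\in\cl{N'}$ implies $y\notin\cl N$.

Next, let $\kappa<\mu\le\theta$ and assume $(B_\nu)$ for $\kappa\le\nu<\mu$. If
$\cf(\mu)\le\kappa$, then $(B_\mu)$ follows at once. If $\cf(\mu)>\kappa$, we prove $(A_\mu)$.
Let $\mathcal H$ consist of at most $\mu$ closed members of $\F$. By \eqref{eq:cov} there
are $H_\xi\in\F$ for $\xi<\mu$ such that the intersection of any countably many members of
$\mathcal H$ includes some $H_\xi$. Choose recursively points $x_\xi$ and small
neighborhoods $N_\xi$ of them with
\[
x_\xi\in M\cap H_\xi\setminus\Big(\bigcup_{\zeta<\xi}N_\zeta\cup\cl{\{x_\zeta:\zeta<\xi\}}\Big).
\]
This is possible by $(B_{|\xi|+\kappa})$, because the closure above lies in one of the closed
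sets $X\cap M_\alpha$ and $X\setminus M_\alpha\in\F$. The set $\{x_\xi:\xi<\mu\}$ is discrete,
so it lies in a Lindel\"of subspace $L$. The trace of $\mathcal H$ on the Lindel\"of space
$L\cap M$ has the countable intersection property. Hence $\mathcal H$ has a common point
in $M$.

By induction we get $(B_\mu)$ for $\kappa\le\mu<\theta$, and then $(A_\theta)$, a
contradiction. So $X\subset M$.
\end{proof}

If we keep the assumption $2^{<\cont}=\cont$ of \cite{BS}, we can instead replace $\psi_c$
by $\psi$, as in Shapirovskii's bound for Lindel\"of spaces.

\begin{theorem}\label{tm:psi}
Assume $2^{<\theta}=\theta$. If $X$ is an almost discretely Lindel\"of $T_2$ space with
$t(X)\cdot\psi(X)\le\kappa$, then $|X|\le\theta$.
\end{theorem}

\begin{proof}
Since $2^\mu=\theta$ for $\kappa\le\mu<\theta$, the cardinal $\theta$ is regular and
$\theta^{<\theta}=\theta$. Take a suitable $M$ with $M^{<\theta}\subset M$. For
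$p\in X\setminus M$ put $\F_p=\{S\in M:p\in S\subset X\}$. We claim that some point
$y(p)\in\cl{X\cap M}\setminus\{p\}$ belongs to all closed members of $\F_p$.

Write $X\setminus\{p\}$ as a union of $\kappa$ closed sets. As $\F_p$ is closed under
intersections of fewer than $\theta$ sets, one of these closed sets, say $H$, meets
$S\cap M$ for every $S\in\F_p$. Let $\F_p=\{S_\alpha:\alpha<\theta\}$. Choose recursively
points $x_\alpha\in H\cap M$ and open sets $U_\alpha\in M$ with $x_\alpha\in U_\alpha$,
$p\notin U_\alpha$ and
\[
x_\alpha\in\bigcap_{\beta\le\alpha}S_\beta\setminus
\Big(\bigcup_{\beta<\alpha}U_\beta\cup\cl{\{x_\beta:\beta<\alpha\}}\Big).
\]
The displayed set is in $\F_p$, because the closure in it lies in $H$. The points $x_\alpha$
form a discrete subset of $H$ of size $\theta$, and any complete accumulation point of it
serves as $y(p)$.

Suppose that $p\in\cl{X\cap M}\setminus M$. Take $C\in[X\cap M]^{\le\kappa}$ with $p\in\cl C$
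and an open $V\ni p$ with $y(p)\notin\cl V$. Then $\cl{V\cap C}\in\F_p$ omits $y(p)$,
which is impossible. So $X\cap M$ is closed. Now for any $p\in X\setminus M$ we have
$y(p)\in M$, so some open $U\in M$ contains $y(p)$ but not $p$. The closed set
$X\setminus U\in\F_p$ gives a contradiction. Thus $X\subset M$.
\end{proof}

In ZFC, an almost discretely Lindel\"of $T_2$ space with $t(X)=\psi(X)=\omega$ has size at
most $2^\cont$ by \cite[Theorem 3.7]{JTW}. The next example shows that this bound can be
attained, so Theorem \ref{tm:psi} is not provable without its assumption. It also shows that
$T_2$ is not enough in Theorems \ref{tm:fh} and \ref{tm:ury}.

\begin{example}\label{ex}
It is consistent that $\cont=\omega_2$, $2^\cont=\omega_3$, and there is an $\omega$-tame
almost discretely Lindel\"of $T_2$ space $X$ with $t(X)=\psi(X)=\omega$ and $|X|=\omega_3$.
\end{example}

We force twice over a model of GCH. The first step uses an almost disjoint family of the
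ground model to secure a chain condition, an idea of Baumgartner \cite{B}. The second uses
Cohen reals as in the HFD constructions of Hajnal and Juh\'asz.

Fix pairwise eventually different functions $F_x:\omega_2\to\omega_2$ for $x<\omega_3$.
Given $c:\omega_3\times\omega_3\to\omega+1$ and $h:\omega_3\times\omega_2\to\omega_1$, define
the \emph{label} of $x$ at $\zeta$ by $\ell_\zeta(x)=\langle F_x(\zeta),h(x,\zeta)\rangle$.
Say that a sequence $\langle z_n:n<\omega\rangle$ of distinct ordinals above $x$
\emph{tends to} $x$ if, for all $r<\omega_3$ and $\zeta<\omega_2$,
\begin{enumerate}[(a)]
\item for every finite $k\le c(r,x)$ we have $c(r,z_n)\ge k$ for almost all $n$;
\item for every $v\ne\ell_\zeta(x)$ we have $\ell_\zeta(z_n)\ne v$ for almost all $n$.
\end{enumerate}
Here ``almost all'' means all but finitely many.

\begin{lemma}\label{lm:force}
A $\sigma$-closed $\omega_2$-cc poset of size $\omega_3$ adds functions $c$ and $h$ such
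that $c(r,x)=\omega$ iff $r=x$, and every $E\in[\omega_3]^{\omega_2}$ contains a sequence
tending to a point of $E$.
\end{lemma}

\begin{proof}
A condition is a tuple $\langle A,B,c,h,\mathcal S\rangle$ of countable sets, where
$A\subset\omega_3$, $B\subset\omega_2$, $c:A\times A\to\omega+1$ takes the value $\omega$
exactly on the diagonal, and $h:A\times B\to\omega_1$. The elements of $\mathcal S$, called
\emph{promises}, are pairs $\langle x,\langle z_n:n<\omega\rangle\rangle$ with $x\in A$ and
distinct $z_n\in A$ above $x$, satisfying (a) for $r\in A$ and (b) for $\zeta\in B$.
Conditions are ordered by coordinatewise extension. The poset is $\sigma$-closed and has size
$\omega_3$. We can add a point to $A$ by giving $c$ the value $0$ at all new pairs off the
diagonal, and add $\zeta$ to $B$ by making $h(\cdot,\zeta)$ injective. So the generic $c$ and
$h$ are total, and all promises are kept.

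Let conditions $q_\alpha=\langle A_\alpha,B_\alpha,c_\alpha,h_\alpha,\mathcal S_\alpha\rangle$
and distinct points $x_\alpha\in A_\alpha$ be given for $\alpha<\omega_2$. We shall find
$\omega+1$ of the conditions with a common extension promising that $\omega$ of the
corresponding points tend to the remaining one. This yields both the chain condition and,
by density, the assertion about $E$.

Using CH, we may thin out the family so that the following hold.
\begin{enumerate}[(1)]
\item The $A_\alpha$ form a $\Delta$-system with root $R$, and $x_\alpha\notin R$. The
$B_\alpha$ form a $\Delta$-system with root $Q$.
\item There are order isomorphisms $\pi_{\alpha\beta}:A_\alpha\to A_\beta$ that fix $R$
pointwise, send $x_\alpha$ to $x_\beta$, and preserve $c$ and $h(\cdot,\zeta)$ for $\zeta\in Q$.
\item For $\zeta\in B_\alpha\setminus Q$ the map $x\mapsto F_x(\zeta)$ is injective on $R$.
\item For $\zeta\in Q$ the map $\alpha\mapsto F_{x_\alpha}(\zeta)$ is constant or injective.
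\end{enumerate}
For (3), note that injectivity on $R$ fails for at most $\omega_1$ many $\zeta$. For (4),
apply the $\Delta$-system lemma to the graphs of the functions $F_{x_\alpha}\restriction Q$.

Take $\omega+1$ of the conditions and rename them $q_n$ for $n\le\omega$, so that $x_\omega$
is the least of the points $x_n$. Let $A$, $B$, $c$, $h$, $\mathcal S$ be the unions of their
coordinates. We complete $c$ and $h$ as follows. For $r\in A_n\setminus R$ and
$z\in A_m\setminus R$ with $m\ne n$, put $r'=\pi_{nm}(r)$ and
\[
c(r,z)=\begin{cases}
c_m(r',z)&\text{if }z\ne r',\\
m&\text{if }z=r'\text{ and }m<\omega,\\
0&\text{if }z=r'\text{ and }m=\omega.
\end{cases}
\]
For $\zeta\in B_n\setminus Q$, give $h(\cdot,\zeta)$ distinct values on $A\setminus A_n$ that
it does not take on $A_n$. By (3), $\ell_\zeta$ is then injective on $\bigcup_{m\ne n}A_m$.

Consider a promise in $\mathcal S_m$. Condition (b) for $\zeta\notin B_m$ follows from this
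injectivity. Condition (a) for $r\in A_n\setminus A_m$ follows from (a) for $r'$, since on
$A_m$ the function $c(r,\cdot)$ differs from $c_m(r',\cdot)$ only at $r'$, where it is smaller.

Finally we may add the promise $\langle x_\omega,\langle x_m:m<\omega\rangle\rangle$.
If $r$ is none of the $x_n$, then $c(r,x_m)$ is the same for all $m\le\omega$. For $n,m<\omega$
we have $c(x_n,x_\omega)=0$ and $c(x_\omega,x_m)=m$. So (a) holds. Condition (b) holds by
(2) and (4) if $\zeta\in Q$, and by injectivity otherwise.
\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
Let $V_1$ be the extension given by Lemma \ref{lm:force}. Put $Y=\omega_3$ and $X=Y\cup K$,
where $K=\{y_\xi:\xi<\omega_2\}$ consists of new points. Set $\dom(x)=\omega_2$ for $x\in Y$
and $\dom(y_\xi)=[\xi,\omega_2)$. Give $y_\xi$ a new label of its own, the same at every
$\zeta$, and let $\Lambda$ be the set of all labels. Thus $|\Lambda|=\omega_2$, and
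\begin{equation}\label{eq:tail}
\begin{gathered}
\text{if }D\in[X]^{\le\omega_1},\text{ then for all large enough }\zeta<\omega_2\\
\ell_\zeta\text{ is injective on }D\text{ and }\zeta\in\dom(x)\text{ for all }x\in D.
\end{gathered}
\end{equation}

Now add Cohen reals $g_i\in2^\omega$ for $i\in\omega_2\times\Lambda$. Conditions are functions
$s:\omega_2\times\Lambda\to2^{<\omega}$ with finite support, and we write $s[x,\zeta]$ for
$s(\zeta,\ell_\zeta(x))$. Counting names gives $\cont=\omega_2$ and $2^\cont=\omega_3$ in the
final model. For $\zeta\in\dom(x)$ put $x(\zeta)=g_{\zeta,\ell_\zeta(x)}$. Let $\tau$ be the
topology on $X$ generated by the sets
\[
\{x\in X:\zeta\in\dom(x),\ t\subset x(\zeta)\},\qquad
\{x\in Y:c(r,x)\ge k\},\qquad Y\setminus r,
\]
where $\zeta<\omega_2$, $t\in2^{<\omega}$, $r<\omega_3$ and $k<\omega$.

Different labels give different reals, so $\tau$ is $T_2$ by \eqref{eq:tail}. The point $y_\xi$
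is a $G_\delta$ by the sets of the first kind with $\zeta=\xi$, and points of $Y$ are $G_\delta$
by those of the second kind. By the sets of the third kind, countable sets have closures of
size at most $\omega_2$. We shall prove two further facts.
\begin{enumerate}[(I)]
\item Every $E\in[X]^{\omega_2}$ has a point $y$ in the $\tau$-closure of a countable subset
of $E\setminus\{y\}$.
\item For every $D\in[X]^{\le\omega_1}$ there is a countable $K_D\subset K$ such that each
uncountable $E\subset D$ has a countable subset whose $\tau$-closure meets $K_D$.
\end{enumerate}

Work in $V_1$. Suppose that $s^*$ forces $\dot E\subset X$ to have size
$\varrho\in\{\omega_1,\omega_2\}$. Choose distinct $x_\alpha\in X$ and $s_\alpha\le s^*$ forcing
$x_\alpha\in\dot E$, for $\alpha<\varrho$. We may assume that the supports of the $s_\alpha$
form a $\Delta$-system, and that all $s_\alpha$ have the same restriction $s\le s^*$ to its
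root. We may also assume that the projections of the supports to $\omega_2$ form a
$\Delta$-system with root $a$, and that $t_\zeta=s_\alpha[x_\alpha,\zeta]$ is independent of
$\alpha$ for $\zeta\in a$.

\smallskip
\noindent\emph{Claim.} Let $z_n=x_{\alpha_n}$ be distinct, $y\in X$ and $s'\le s$. Assume that
\begin{itemize}
\item $t_\zeta\subset s'[y,\zeta]$ for $\zeta\in a\cap\dom(y)$;
\item each $\zeta\in\dom(y)$ belongs to every $\dom(z_n)$ and satisfies (b) with $x=y$;
\item if $y\in Y$, then the $z_n$ are in $Y$ and tend to $y$.
\end{itemize}
Then $s'$ forces that $y$ is in the $\tau$-closure of $\dot E\cap\{z_n:n<\omega\}$.

\smallskip
Any generating set of the second or third kind that contains $y$ contains almost all $z_n$.
So it suffices, given $s''\le s'$, a finite $b\subset\dom(y)$ and $m<\omega$, to show that for
almost all $n$ some extension of $s''$ forces $z_n\in\dot E$ and
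$z_n(\zeta)\restriction m=y(\zeta)\restriction m$ for $\zeta\in b$. We may assume that
$s''[y,\zeta]$ has length at least $m$ for $\zeta\in b$. For almost all $n$, the supports of
$s_{\alpha_n}$ and $s''$ meet only in the root, and for each $\zeta\in b$:
\begin{itemize}
\item $s_{\alpha_n}[z_n,\zeta]\subset s''[y,\zeta]$, the former string being $t_\zeta$ if
$\zeta\in a$ and empty otherwise;
\item either $\ell_\zeta(z_n)=\ell_\zeta(y)$, or $s''[z_n,\zeta]$ is empty.
\end{itemize}
For such $n$, take the weakest common extension of $s''$ and $s_{\alpha_n}$. Whenever
$\zeta\in b$ and the two labels differ, lengthen its value at
$\langle\zeta,\ell_\zeta(z_n)\rangle$ to $s''[y,\zeta]$. The resulting condition proves the Claim.

For (I), let $\varrho=\omega_2$. We may assume that the $x_\alpha$ all lie in $Y$ or all lie in
$K$. In the first case, Lemma \ref{lm:force} gives $z_n$ tending to some $y=x_\beta$. In the
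second case, take any distinct $z_n$ among the $x_\alpha$, and $y=x_\beta$ coming after all of
them in the enumeration of $K$. In both cases the Claim applies with $s'=s_\beta$, and (I)
follows by density.

For (II), by the ccc we may enlarge $D$ and assume $D\in V_1$. Take $\eta<\omega_2$ such that
the conclusion of \eqref{eq:tail} holds for all $\zeta\ge\eta$, and put
$K_D=\{y_{\eta+j}:j<\omega\}$. Let $\dot E$ be forced to be an uncountable subset of $D$,
so $\varrho=\omega_1$ and all $x_\alpha\in D$. Pick $y\in K_D$ whose label does not occur in
the support of $s$, and extend $s$ to $s'$ by setting $s'[y,\zeta]=t_\zeta$ for $\zeta\in a$.
The Claim applies to any distinct $z_n$ among the $x_\alpha$, and (II) follows by density.

The final topology of $X$ is obtained by declaring a set closed if it includes the
$\tau$-closure of each of its countable subsets. This topology is finer than $\tau$, is
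countably tight, and gives countable sets the same closures as $\tau$. Hence $X$ is $T_2$
and $\omega$-tame, with $\psi(X)=\omega$. By (I), every discrete set $D$ has size at most
$\omega_1$. By (II), every open set including $K_D$ includes all but countably many points
of $D$. Therefore $D\cup K_D$ is Lindel\"of.
\end{proof}

Example \ref{ex} is not first countable, and we do not claim that it answers the question of
\cite{BS} mentioned above. By Theorems \ref{tm:part} and \ref{tm:main}, what remains of the
problem from \cite{JTW} is exactly the following.

\begin{problem}
Is it provable in ZFC that every first countable, almost discretely Lindel\"of,
$\cont$-indecomposable $T_2$ space is a singleton?
\end{problem}

\end{document}
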